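\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\theoremstyle{remark}
\newtheorem{examples}[defn]{Examples}
\newtheorem{rem}[defn]{Remark}

\newcommand{\LCA}{\mathsf{LCAb}}
\newcommand{\FLCA}{\mathsf{FLCAb}}
\newcommand{\TAb}{\mathsf{TAb}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Sh}{\mathsf{ShAb}}
\newcommand{\Kap}{\mathsf{Kap}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\DKap}{\D_{\Kap}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\torus}{\mathbb{S}^1}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\HH}{\mathrm{H}}
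\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\RHomtop}{\mathrm{RHom}_{\mathrm{top}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sRHom}{\mathrm{R}\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\Rlim}{\mathrm{R}\!\varprojlim}
\newcommand{\Lotimes}{\otimes^{\mathrm{L}}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\ul}{\underline}
\newcommand{\longto}{\longrightarrow}

\begin{document}

\title[Derived Pontryagin duality]{Derived Pontryagin duality\\beyond locally compact abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We embed the bounded derived category of locally compact abelian (LCA) groups into a closed symmetric monoidal triangulated category in which every object satisfies Pontryagin duality, and which is stable under direct and inverse limits of bounded amplitude. It consists of complexes of sheaves on a site of locales, and it contains the abelian pro-Lie groups, the $p$-adic Banach spaces and the iterated Laurent series fields. Uniformly bounded pro-complexes of abelian groups embed fully faithfully into it. For condensed abelian groups, both this embedding theorem and the duality are false.
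\end{abstract}
\maketitle

\section*{Introduction}

This paper constructs a derived category of topological abelian groups which has an internal $\Hom$, a tensor product, direct and inverse limits and Pontryagin duality all at once. Hoffmann and Spitzweck \cite{HS} defined a derived $\Hom$ for locally compact abelian (LCA) groups. Its values are in general no longer locally compact, and they obtain a closed monoidal category with duality only for groups of finite ranks. The condensed abelian groups of Clausen and Scholze \cite{CS} have all of these operations, and their derived category contains $\D^b(\LCA)$, but there the operations destroy the duality. Indeed, Clausen and Scholze asked whether uniformly bounded pro-complexes of abelian groups embed fully faithfully into this derived category, and Bergfalk and Lambie-Hanson \cite[Question 2.3 and Thm.~A]{BLH} showed that they do not. It follows that already a countable direct sum of compact groups can differ from its derived bidual. The positive results of \cite[Thm.~B]{BLH} concern towers of countable groups and separable $p$-adic Banach spaces, and they need a set-theoretic hypothesis.

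We show, in ZFC, that these obstructions disappear on a different site. Profinite sets are replaced by zero-dimensional locales in which every open cover has a disjoint refinement, so that infinite products of test objects and of discrete sets are again test objects. Furthermore, every nonempty test locale is declared to cover the point, even if it has no points itself; this makes index sets locally countable. In the derived category of abelian sheaves on this site we single out the \emph{Kaplan complexes}, which are locally built from $\Z$ and $\R$ by sums, products, direct summands and cones. The main result, theorem \ref{main}, says that they contain $\D^b(\LCA)$, that they are stable under derived $\Hom$ and under direct and inverse limits of bounded amplitude, and that each of them is its own derived bidual. The question of Clausen and Scholze has a positive answer on this site. As usual for big sites, a cardinal bound is fixed throughout; it can be taken arbitrarily large.

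The underived duality for products and sequential limits of LCA groups is due to Kaplan \cite{kaplan}. It fails for general inverse limits \cite{leptin}. Underived closed categories with a duality were built by Barr \cite{barr} and, for vector spaces, by Ehrhard \cite{ehrhard}. Our formula for morphisms from a product to a sum is modelled on Chase's lemma \cite{chase} and on the softness condition in Joyal's free bicompletions \cite{joyal}. From \cite[Lecture IV]{CS} we borrow the use of the Breen--Deligne resolution and the doubling argument for real coefficients. The good behaviour of localic products was discovered by Isbell \cite{isbell}, and that of surjective inverse systems of locales is used in \cite{moerdijk}. Making a set countable over a locale without points is a device of Joyal and Tierney \cite{JT}, taken from forcing; see \cite{BB,BLHS} for other links between forcing and condensed groups.

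Section \ref{site} defines the category of sheaves. Its main feature is that $\varprojlim^q$ vanishes for $q\geq2$, and that the Mittag-Leffler theorem holds, without any countability assumption.

In section \ref{groups} we attach a sheaf to each abelian Hausdorff group. This functor is exact, and it is fully faithful on complete groups. We also collect the acyclic sheaves that are needed later.

Section \ref{ext} computes all $\Ext$-sheaves from a product to a direct sum. We deduce that $\D^b(\LCA)$ embeds fully faithfully, compatibly with the derived $\Hom$ of \cite{HS}.

Section \ref{duality} proves the duality theorem and derives from it the tensor product, the embedding of pro-complexes, and the vanishing of higher $\Ext$-sheaves between pro-Lie groups. A last example shows that the bound on the amplitude cannot be dropped.

\section{The abelian category $\Sh$} \label{site}

We fix an uncountable regular cardinal $\kappa$ and call a set \emph{small} if its cardinality is less than $\kappa$. Unless the contrary is stated, sums and products are indexed by small sets, and direct and inverse systems by small nonempty directed posets.

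Our reference for locales is \cite{johnstone}. A locale is \emph{nonempty} if $0\neq1$ in its frame of opens; it need not have a point. A \emph{partition} is an open cover by pairwise disjoint, hence clopen, members. A map to a discrete locale is called \emph{locally constant}. Discrete and profinite sets are regarded as locales; for profinite sets, the localic product agrees with the topological one.

\begin{defn}
A \emph{test locale} is a locale which has a small base of clopens, and in which every open cover is refined by a partition.
\end{defn}

Examples are small discrete sets and profinite sets of small weight. Another one is the locale whose opens form a complete Boolean algebra with a small dense subset: a cover is made disjoint by well-ordering it. The nonempty members of a partition of a test locale form a small set.

A \emph{rectangle} in a product $\prod_i S_i$ is a family of opens $U_i\subseteq S_i$, its \emph{sides}, with $U_i=S_i$ for almost all $i$. It is a \emph{box} if all sides are clopen.

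\begin{lemma} \label{locales}
i) Closed sublocales, coproducts and products of test locales are test locales. Every open cover of such a product is refined by a partition into boxes.

ii) A product of nonempty test locales is nonempty.

iii) Let $S$ and $C\neq\emptyset$ be test locales, and let an open cover of $S\times C^n$ be given, $n\geq1$. Then there are a partition $\mathcal V$ of $S$ and nonempty clopens $U_V\subseteq C$ for $V\in\mathcal V$ such that each $V\times U_V^n$ lies in a member of the cover.

iv) Let $S$ be a test locale and $K$ a profinite set, and let an open cover of $S\times K$ be given. Then $S$ has a partition into clopens $V$ such that each $V\times K$ is covered by finitely many members.
\end{lemma}
\begin{proof}
Call a set of rectangles \emph{saturated} if it is stable under shrinking sides, and under forming the union of a (possibly empty) family of rectangles that differ in only one side. By the construction of products in \cite[II.2.12]{johnstone}, a saturated set which contains a family of rectangles contains every rectangle that lies in their union.

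i) Only products need an argument. The boxes with sides in given small bases form a small base. Call a box \emph{good} if it has a partition into boxes each of which lies in a member of the given cover. Let $\mathcal D$ be the set of rectangles $b$ such that every box obtained from $b$ by shrinking sides is good. An open cover of one side of a box can be refined by a partition, and a box which is partitioned into good boxes is good. Hence $\mathcal D$ is saturated. It contains all rectangles that lie in a member of the cover, so it contains the whole product.

ii) The rectangles that have an empty side form a saturated set. Hence no other rectangle is empty.

iii) Refine the cover by boxes $V\times U_1\times\dots\times U_n$, and put $U=\bigcap_k U_k$. Pulling back along the diagonal, we see that the boxes $V\times U$ cover $S\times C$. Discard those with $U=\emptyset$. The closed complement $F$ of the union of the remaining $V$ satisfies $F\times C=\emptyset$, so $F=\emptyset$ by ii. Now refine these $V$ by a partition.

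iv) Consider the rectangles $V\times U$ such that, for each clopen $U'\subseteq U$, the open $V$ is a union of opens $V'$ for which finitely many members cover $V'\times U'$. They form a saturated set because the $U'$ are compact. So $S\times K$ is one of them.
\end{proof}

\begin{defn}
A sieve on a test locale $S$ is \emph{covering} if there are a nonempty test locale $C$ and a partition of $S\times C$ whose members, with their projections to $S$, all belong to the sieve. $\Sh$ denotes the category of abelian sheaves on test locales for this topology.
\end{defn}

Covering sieves are clearly stable under pullback. They are transitive because a small family of nonempty test locales can be replaced by its product. A presheaf $X$ is a sheaf if and only if it turns partitions into products and
\[ X(S)\longto X(S\times C)\rightrightarrows X(S\times C\times C) \]
is an equalizer for all $C\neq\emptyset$. Representable presheaves are sheaves, since $S\times C\to S$ is an open surjection and open surjections of locales are effective epimorphisms \cite[Ch.~V]{JT}. We identify a test locale with the sheaf it represents.

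The site is equivalent to a category with a set of objects, so $\Sh$ is a Grothendieck abelian category. We write $\sHom$, $\sRHom$ and $\sExt^q$ for the sheaf versions of $\Hom$, $\RHom$ and $\Ext^q$, and $\Z[X]$ for the free abelian sheaf on a sheaf of sets $X$. Let $\Sh_C$ be the category of abelian sheaves on test locales over $C$. The restriction $X\mapsto X|_C$ preserves limits, colimits, injectives and $\sRHom$. For $C\neq\emptyset$ it is faithful, because $C$ covers the point.

\begin{prop} \label{products}
i) Products of epimorphisms of sheaves of sets are epimorphisms. In particular, products are exact in $\Sh$; the same holds in $\Sh_C$.

ii) For a test locale $T$, the endofunctor $Y\mapsto Y^T:=Y(\,\_\times T)$ of $\Sh$ is exact. Hence $\sRHom(\Z[T],Y)\cong Y^T$.
\end{prop}
\begin{proof}
Sections can be glued along partitions. So $X\to Y$ is an epimorphism if and only if each $y\in Y(S)$ lifts to $X(S\times C)$ for some $C\neq\emptyset$. This gives ii. If $y_i\in Y_i(S)$ lifts over $S\times C_i$, then all $y_i$ lift over $S\times\prod_iC_i$, which gives i.
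\end{proof}

Thus products in $\D(\Sh)$ are computed termwise. We now reduce arbitrary direct and inverse limits to sequential ones.

Given a directed set $I$, consider the space of weakly increasing sequences in $I$, with the topology induced from the product $I^{\N}$ of discrete spaces. Its regular open subsets form a complete Boolean algebra, in which the cylinder sets are dense. Let $C_I$ be the corresponding nonempty test locale. The coordinates are locally constant maps
\[ g_0\leq g_1\leq g_2\leq\dots\colon C_I\longto I. \]
For each $i\in I$, the clopens $\{g_n\geq i\}$, $n\in\N$, cover $C_I$, because every finite increasing sequence can be continued beyond $i$.

Let $C$ be a test locale over $C_I$, and let $(X_i)_{i\in I}$ be a direct or inverse system of sheaves or complexes. We denote by $X_{(n)}$ the object over $C$ which agrees with $X_i$ on the clopen $\{g_n=i\}$, for each $i$. The $X_{(n)}$ form a direct or inverse sequence; let $t$ denote its transition maps.

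\begin{prop} \label{towers}
For direct systems of complexes, and for inverse systems of complexes that are uniformly bounded below, there are distinguished triangles in $\D(\Sh_C)$
\begin{gather*}
\textstyle\bigoplus_nX_{(n)}\xrightarrow{1-t}\bigoplus_nX_{(n)}\longto(\varinjlim X_i)|_C\longto,\\
\textstyle(\Rlim X_i)|_C\longto\prod_nX_{(n)}\xrightarrow{1-t}\prod_nX_{(n)}\longto.
\end{gather*}
\end{prop}
\begin{proof}
Let $h_i$ be the inverse system which is $\Z$ at the indices $k\leq i$ and $0$ elsewhere. Then $\sHom_I(h_i,X)=X_i$ for inverse systems $X$, and $h_i\otimes_IX=X_i$ for direct systems $X$. Let $h_{(n)}$ be the inverse system in $\Sh_C$ that agrees with $h_i$ on $\{g_n=i\}$. The union of $h_{(0)}\subseteq h_{(1)}\subseteq\dots$ is the constant system $\Z$, since the $\{g_n\geq k\}$ cover $C$ for each $k$. So we have an exact sequence of inverse systems
\[ \textstyle0\longto\bigoplus_nh_{(n)}\longto\bigoplus_nh_{(n)}\longto\Z\longto0. \]
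Tensoring with a direct system of sheaves gives $(\varinjlim X_i)|_C=\varinjlim X_{(n)}$, and hence the first triangle. If $X$ is an injective inverse system, then so is its restriction to any test locale, and applying $\sHom_I(\,\_\,,X|_C)$ gives an exact sequence
\[ \textstyle0\longto(\varprojlim X_i)|_C\longto\prod_nX_{(n)}\longto\prod_nX_{(n)}\longto0. \]
The functor $X\mapsto\prod_nX_{(n)}$ is exact by proposition \ref{products}.i. So the second triangle follows by taking an injective resolution.
\end{proof}

\begin{thm} \label{ML}
Let $(X_i)_{i\in I}$ be an inverse system in $\Sh$.

i) $\varprojlim^qX_i=0$ for all $q\geq2$.

ii) If the transition maps are epimorphisms, then $\varprojlim^1X_i=0$.
\end{thm}
\begin{proof}
Both claims can be checked over $C_I$, where i follows from proposition \ref{towers}. In ii, the maps $t\colon X_{(n+1)}\to X_{(n)}$ are epimorphisms. Let sections $y_n\in X_{(n)}(T)$ be given. Starting with $x_0=0$, we choose inductively nonempty test locales $C_n$ and sections $x_n\in X_{(n)}(T\times C_1\times\dots\times C_n)$ with $x_n-t(x_{n+1})=y_n$. All $x_n$ are defined over the cover $T\times\prod_nC_n$ of $T$. Hence $1-t$ is an epimorphism.
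\end{proof}

\section{Topological groups and acyclic sheaves} \label{groups}

Let $\LCA\subseteq\TAb$ be the categories of LCA groups and of abelian Hausdorff groups of small weight. As in \cite[Section 1]{HS}, a short exact sequence in them is \emph{strictly exact} if its first map is a closed embedding and its second map is open; derived categories are formed with respect to these sequences.

A \emph{seminorm} on an abelian group $G$ is a subadditive function $\nu\colon G\to[0,1]$ with $\nu(0)=0$ and $\nu(-a)=\nu(a)$. The topology of each $G\in\TAb$ is defined by a small directed family of seminorms. Let $\LC(S,G)$ be the group of locally constant maps $f\colon S\to G$, and let $\|f\|_\nu$ be the supremum of $\nu(a)$ over all $a$ with $\{f=a\}\neq\emptyset$.

\begin{defn}
$G_\nu(S)$ is the Hausdorff completion of $\LC(S,G)$ for $\|\_\|_\nu$. For $G\in\TAb$, we put $\ul G:=\varprojlim_\nu G_\nu$, where $\nu$ runs through a directed family of seminorms defining the topology.
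\end{defn}

Thus $\ul G(S)$ is the completion of $\LC(S,G)$ for uniform convergence. It is independent of the chosen family and functorial in $G$, and $\ul G(\pt)$ is the completion of $G$.

We call $Y\in\Sh$ \emph{acyclic} if $\HH^q(S,Y)=0$ for all test locales $S$ and all $q>0$. In this case the \v Cech complexes $Y(S\times C^{\bullet+1})$ with $C\neq\emptyset$ are exact in positive degrees. Conversely, suppose that every class of positive degree in these complexes dies on a refinement of the cover $S\times C\to S$. Since partitioning $S\times C$ does not change the \v Cech complex, all higher \v Cech cohomology groups of $Y$ then vanish, and $Y$ is acyclic by Cartan's criterion.

\begin{prop} \label{metric}
$G_\nu$ is an acyclic sheaf.
\end{prop}
\begin{proof}
1) $G_\nu$ turns partitions into products, endowed with the supremum seminorm. Pullback maps do not increase $\|\_\|=\|\_\|_\nu$, and pullback along $S\times C\to S$ is isometric for $C\neq\emptyset$ by lemma \ref{locales}.ii.

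Suppose that $f\in G_\nu(S\times C)$ has equal pullbacks to $S\times C\times C$. Approximate $f$ within $\varepsilon$ by a locally constant map. By lemma \ref{locales}.iii, the latter has a constant value $a_V$ on boxes $V\times U_V$, where the $V$ partition $S$ and $U_V\neq\emptyset$. Comparing the two pullbacks on $V\times U_V\times C$ shows $\|f-a_V\|\leq\varepsilon$ on all of $V\times C$. So $f$ lies in the closure of the complete subgroup $G_\nu(S)$. Hence $G_\nu$ is a sheaf.

2) Let $c\in G_\nu(S\times C^{q+1})$ be a cocycle with $q>0$. We may assume that it is normalized, so that it vanishes on the diagonal $S\times C$. We construct partitions $\mathcal V_0=\{S\},\mathcal V_1,\dots$ of $S$ and nonempty clopens $U_{n,V}\subseteq C$ for $V\in\mathcal V_n$, with $U_{0,S}=C$, such that each box $V\times U_{n,V}$ lies in one from the previous stage and
\[ \|c\|\leq2^{-n}\quad\text{on }V\times U_{n,V}^{q+1}. \]
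To pass from $n-1$ to $n$, approximate $c$ within $2^{-n-1}$ by a locally constant map, and apply lemma \ref{locales}.iii to each box of stage $n-1$ to make this map constant on the new boxes $V\times U_{n,V}^{q+1}$. These constants have seminorm at most $2^{-n-1}$, because $c$ vanishes on the diagonal.

3) Let $C'$ be the product of all $U_{n,V}$. Let $f_n\colon S\times C'\to S\times C$ be the map over $S$ which is given over $V\in\mathcal V_n$ by the projection to $U_{n,V}$. The standard homotopy between two refinement maps gives $f_n^*c-f_{n+1}^*c=db_n$, where $b_n$ is a signed sum of the $q$ pullbacks of $c$ along
\[ (x_0,\dots,x_{q-1})\longmapsto(f_nx_0,\dots,f_nx_k,f_{n+1}x_k,\dots,f_{n+1}x_{q-1}). \]
These maps land in the boxes of stage $n$, so $\|b_n\|\leq q2^{-n}$. Also $\|f_n^*c\|\leq2^{-n}$. Hence $f_0^*c=d\sum_nb_n$, and $c$ dies on the refinement $f_0$.
\end{proof}

In particular, $\ul G$ is a sheaf, and it is acyclic if $G$ is metrizable. For discrete $G$, it is the constant sheaf $\LC(\,\_\,,G)$.

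\begin{prop} \label{colimits}
Let $Y=\varinjlim Y_j$ be a direct limit in $\Sh$.

i) Every section of $Y$ over $S$ comes, on each member of some partition of $S$, from some $Y_j$. Every section of $Y_j$ over $S$ that vanishes in $Y$ vanishes, on each member of some partition of $S$, in some $Y_k$.

ii) Direct limits, direct sums and products of acyclic sheaves are acyclic.

iii) $\HH^q(\pt,Y)=\varinjlim\HH^q(\pt,Y_j)$ for all $q$.
\end{prop}
\begin{proof}
Let $Y'$ be obtained from the direct limit of presheaves by sheafifying for partitions only. Then $Y'$ has the properties in i. The map $Y'(S)\to Y'(S\times C)$ is injective for $C\neq\emptyset$, by lemma \ref{locales}.iii and the same property of the $Y_k$.

Let $c\in Y'(S\times C^{q+1})$ be a \v Cech cocycle, $q\geq0$. We apply lemma \ref{locales}.iii with $n=q+1$ and then with $n=q+2$. This yields a partition $\mathcal V$ of $S$ and nonempty $U_V\subseteq C$ such that the restriction of $c$ to $V\times U_V^{q+1}$ comes from a cocycle $c_V$ with values in some $Y_j$.

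If $q=0$, then the $c_V$ descend to $V$ and define $y\in Y'(S)$. Comparing the two pullbacks of $c$ to $V\times U_V\times C$ shows $c=y$ on $V\times C$. So $Y'$ is a sheaf, and $Y'=Y$; this proves i. If $q>0$ and the $Y_j$ are acyclic, then the $c_V$ are coboundaries, so $c$ dies on the cover $\{V\times U_V\to S\}$. This proves ii for direct limits and sums. For products it follows from their exactness. Finally, iii holds for $q=0$ by i, and the general case follows by applying ii to functorial injective resolutions of the $Y_j$.
\end{proof}

\begin{thm} \label{completion}
The functor $\TAb\to\Sh$, $G\mapsto\ul G$

i) preserves products,

ii) turns strictly exact sequences into exact ones, and

iii) is fully faithful on complete groups.
\end{thm}
\begin{proof}
i) The topology of a product is defined by the finite maxima of seminorms on the factors, and completion commutes with finite products.

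ii) Let $0\to G'\to G\to G''\to0$ be strictly exact, and let $I$ be a directed family of seminorms defining the topology of $G$. Their restrictions and their quotient seminorms define the topologies of $G'$ and $G''$. For $\nu\in I$, the groups $\LC(S,G')$ and $\LC(S,G'')$ are a subgroup and the corresponding quotient of $\LC(S,G)$, with the induced seminorms. Hence $0\to G'_\nu\to G_\nu\to G''_\nu\to0$ is exact, and it remains to show $\varprojlim^1G'_\nu=0$.

We use proposition \ref{towers}. For $T$ over $C_I$, the group $G'_{(n)}(T)$ is the product over $\nu\in I$ of the sections of $G'_\nu$ on $\{g_n=\nu\}\subseteq T$. It is complete for the supremum seminorm, and the image of $\LC(T,G')$ is dense in it. So the $G'_{(n)}(T)$ form a tower of complete metrizable groups whose transition maps are continuous with dense image. By the classical Mittag-Leffler theorem, $1-t$ is surjective on their product.

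iii) Let $(f_d)_{d\in D}$ be a net in $\LC(S,G)$ that converges to $f\in\ul G(S)$, where $D$ is small and has no largest element. Such a net exists for each $f$. Topologize $D^+=D\cup\{\infty\}$ so that the points of $D$ are isolated and the tails $\{d\geq e\}\cup\{\infty\}$ are the basic neighbourhoods of $\infty$. This is a test locale. Let $F_e\in\LC(S\times D^+,G)$ be $f_e$ over the tail of $e$, and $f_d$ over each other point $d$. The $F_e$ form a Cauchy net. Its limit $F\in\ul G(S\times D^+)$ restricts to $f_d$ over $d$ and to $f$ over $\infty$.

Now let $\varphi\colon\ul G\to\ul H$ be a morphism, with $G$ and $H$ complete. For $S=\pt$, the section $\varphi(F)$ is a uniform limit of locally constant maps $D^+\to H$, hence continuous. So $\varphi_{\pt}\colon G\to H$ preserves limits of small nets and is continuous. After subtracting the morphism it induces, we may assume $\varphi_{\pt}=0$ and have to show $\varphi=0$. Now $\varphi$ kills locally constant maps, so for any $S$ the section $\varphi(F)$ vanishes on each $S\times\{d\}$. Every nonempty box in $S\times D^+$ meets one of these. So a locally constant map within $\varepsilon$ of $\varphi(F)$ for some seminorm has seminorm at most $\varepsilon$. Hence $\varphi(F)=0$ and $\varphi(f)=0$.
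\end{proof}

From now on we often write $G$ instead of $\ul G$. In particular, $0\to\Z\to\R\to\torus\to0$ is exact in $\Sh$. The supremum of the absolute value defines a norm with values in $[0,\infty]$ on $\R(S)$. The \emph{bounded} sections form a real Banach space, and every section is bounded on the members of some partition.

\section{$\Ext$-sheaves of products and sums} \label{ext}

\begin{defn}
A sheaf $X\in\Sh$ is \emph{Hausdorff} if

i) there is an epimorphism of sheaves of sets $T\to X$ with $T$ a test locale, and

ii) for each $x\in X(S)$, the subsheaf $\{x=0\}$ of $S$ is a closed sublocale.
\end{defn}

\begin{lemma} \label{hausdorff}
Hausdorff sheaves are stable under products, direct sums and kernels. They include $\ul G$ for all $G\in\TAb$.
\end{lemma}
\begin{proof}
Condition ii passes to products, since intersections of closed sublocales are closed. It passes to subsheaves, and hence to sums and kernels. A product is covered by the product of given covers, a sum by the coproduct of their finite products, and the kernel of $X\to Y$ by the zero locus of $T\to X\to Y$.

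It remains to treat $G_\nu$. Choose a small dense subgroup of $G$, and let $D_n$ be the discrete set of its elements $a$ with $\nu(a)\leq2^{-n}$. The sum of the coordinates is a section of $G_\nu$ over $\prod_nD_n$. By successive approximation, every section of $G_\nu$ is a pullback of this one.

Given $f\in G_\nu(S)$, let $U$ be the union of all clopens on which $\|f-a\|_\nu<\nu(a)$ for some $a\in G$. If $u\colon S'\to S$ satisfies $u^*f=0$, then clearly $u^{-1}U=\emptyset$. Conversely, let $u^{-1}U=\emptyset$, and let $f'$ be locally constant with $\|f-f'\|_\nu\leq\varepsilon$. Then $\{\nu(f')>\varepsilon\}\subseteq U$, so $\|u^*f\|_\nu\leq2\varepsilon$. Thus $\{f=0\}$ is the closed complement of $U$.
\end{proof}

Let $X$ be Hausdorff, and let $T\to X$ be an epimorphism from a test locale. The terms $T_n=T\times_X\dots\times_XT$ of its \v Cech nerve are closed in $T^{n+1}$, hence test locales.

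\begin{lemma} \label{BD}
There are finite families $(r_{pk})_k$ of natural numbers, for $p\geq0$, and a first quadrant spectral sequence
\[ E_1^{pq}=\bigoplus_k\HH^q\big(Y^{T_\bullet^{r_{pk}}}\big)\Longrightarrow\sExt^{p+q}(X,Y) \]
which is functorial in $Y\in\Sh$ and in the epimorphism $T\to X$.
\end{lemma}
\begin{proof}
By the theorem of Breen and Deligne \cite[Thm.~4.5]{CS}, every abelian group $A$ has a functorial resolution whose $p$-th term is a finite sum $\bigoplus_k\Z[A^{r_{pk}}]$, with exponents independent of $A$. It sheafifies to a resolution of $X$. Furthermore, $T_\bullet^r$ is the \v Cech nerve of $T^r\to X^r$, so $\Z[T_\bullet^r]$ resolves $\Z[X^r]$. Hence $\sRHom(\Z[X^r],Y)\cong Y^{T_\bullet^r}$ by proposition \ref{products}.ii.
\end{proof}

\begin{thm} \label{chase}
Let $X=\prod_{i\in I}X_i$ be a product of Hausdorff sheaves, and let $q\geq0$.

i) For every direct sum $Y=\bigoplus_{j\in J}Y_j$ in $\Sh$, the natural sequence
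\[ 0\to\bigoplus_{i,j}\sExt^q(X_i,Y_j)\to\bigoplus_i\sExt^q(X_i,Y)\oplus\bigoplus_j\sExt^q(X,Y_j)\to\sExt^q(X,Y)\to0 \]
is exact; here the last map is the difference of the two canonical ones.

ii) If $L$ is a discrete group, $\R$ or $\torus$, then $\bigoplus_i\sExt^q(X_i,L)\cong\sExt^q(X,L)$.
\end{thm}
\begin{proof}
1) For finite subsets $E\subseteq I$ and $F\subseteq J$, consider the subsheaf $X^E=\prod_{i\notin E}X_i$ of $X$ and the quotient $Y_F=\bigoplus_{j\notin F}Y_j$ of $Y$. Both are direct summands. If the sums in i are restricted to $i\in E$ and $j\in F$, then the sequence becomes left exact, and its last map has cokernel $\sExt^q(X^E,Y_F)$. A similar remark applies to ii. So we have to prove
\[ \varinjlim_{E,F}\sExt^q(X^E,Y_F)=0\qquad\text{and}\qquad\varinjlim_E\sExt^q(X^E,L)=0. \]
The case $L=\torus$ follows from the cases $\Z$ and $\R$.

2) Choose epimorphisms $x_i\colon T_i'\to X_i$ from test locales, and put $T_i=\pt\sqcup(\N\times T_i')$. Map $T_i$ to $X_i$ by $0$ on the base point $\pt$ and by $2^nx_i$ on $\{n\}\times T_i'$. The endomorphism $\sigma$ of $T_i$ which fixes the base point and shifts $n$ lifts the multiplication by $2$ on $X_i$. By proposition \ref{products}.i, we get epimorphisms $\prod_{i\notin E}T_i\to X^E$. They are compatible with $\sigma$, and they are compatible with enlarging $E$ if we insert base points.

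We apply lemma \ref{BD} to them and pass to the direct limit. The test locales that occur in the $E_1$-term have the form $W^E=\prod_{i\notin E}W_i$, where $W_i=(T_i)_n^r$ is a pointed test locale. They have the following property:

\smallskip
$(*)$ \emph{For every open cover of $S\times W^E$, the locale $S$ is covered by clopens $V$ such that $V\times W^{E'}$ lies in a member of the cover for some finite $E'\supseteq E$ depending on $V$.}
\smallskip

Indeed, refine the cover by boxes $V\times B$. Those $V$ for which $B$ contains the base point cover $S$. Such a box $B$ restricts only finitely many coordinates, so it contains some $W^{E'}$.

3) By proposition \ref{colimits}.i, a section of $Y_F$ over $S\times W^E$ lies in a finite subsum on each member of a partition. By $(*)$, it becomes zero locally on $S$ if we enlarge $E$ and $F$. So $\varinjlim(Y_F)^{W^E}=0$. Hence the limit of the $E_1$-terms vanishes, which proves i.

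If $L$ is discrete, then its sections are locally constant. So $(*)$ shows that restriction to the base point is an isomorphism $\varinjlim L^{W^E}\to L$. The limit of the spectral sequences is therefore the spectral sequence of $\pt\to0$, and its abutment is zero.

4) Let $L=\R$. Let $B^E(S)$ be the Banach space of bounded sections of $\R$ over $S\times W^E$. By $(*)$, the sheafification of the presheaf $\varinjlim B^E$ is all of $\varinjlim\R^{W^E}$. The operator $\sigma^*$ has norm at most $1$ on $B^E(S)$, so $2-\sigma^*$ is invertible there. Hence $2-\sigma^*$ is an automorphism of the limit of the $E_1$-terms, and thus of the abutment $\varinjlim\sExt^q(X^E,\R)$. But on the abutment, $\sigma^*$ is induced by multiplication by $2$ on $X^E$, so $2-\sigma^*=0$ there. Hence the abutment vanishes.
\end{proof}

The next proposition is the analogue of computations in \cite[Lecture IV]{CS}.

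\begin{prop} \label{lie}
i) If $M$ is $\Z$, $\R$ or $\prod_J\torus$, then $\sExt^q(M,\_\,)$ commutes with direct limits of sheaves for all $q$.

ii) $\sRHom(\torus,\R)=0=\sRHom(\R,\Z)$. Consequently,
\begin{gather*}
\sRHom(\R,\R)\cong\sRHom(\R,\torus)\cong\R,\\
\sRHom(\torus,\torus)\cong\Z,\qquad\sRHom(\torus,\Z)\cong\Z[-1].
\end{gather*}
\end{prop}
\begin{proof}
1) Let $Q\subseteq\R$ be the subsheaf of sections of norm at most $1$. Let $K$ be the profinite set of sequences $(a_k)_{k\geq1}$ in $\{-1,0,1\}$. We claim that $\sum_k2^{-k}a_k\colon K\to Q$ is surjective on sections. Given $f\in Q(S)$, choose a locally constant $f'$ within $1/4$ of $f$. Let $a_1$ be the sign of $f'$ where $|f'|>1/4$, and $0$ elsewhere. Then $2f-a_1\in Q(S)$, and we iterate.

Since $\Z+Q=\R$, the induced map $K\to\torus$ is an epimorphism, and so is $K^J\to\prod_J\torus$. The \v Cech nerves of these maps consist of profinite sets. The shift $\sigma$ of $K$ lifts the multiplication by $2$ on $\torus$.

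2) For profinite $W$, the functor $Y\mapsto Y^W$ commutes with direct limits by proposition \ref{colimits}.i and lemma \ref{locales}.iv. So lemma \ref{BD} proves i for $\prod_J\torus$. It is trivial for $\Z$ and follows for $\R$.

By lemma \ref{locales}.iv again, sections of $\R$ over $S\times W$ are bounded locally on $S$. As in step 4 above, $2-\sigma^*$ is thus both invertible and zero on $\sExt^q(\torus,\R)$.

3) Let $W_\bullet$ be the \v Cech nerve of $K^r\to Q^r$. Its terms are closed in powers of $K$, hence determined by their points. So it is also the \v Cech nerve of the surjection of compact spaces $K^r\to[-1,1]^r$. By lemma \ref{locales}.iv, $\Z^{W_n}$ is the constant sheaf $\LC(W_n,\Z)$. The complex $\LC(W_\bullet,\Z)$ computes the sheaf cohomology of $[-1,1]^r$ by proper descent, cf.\ \cite[Thm.~3.2]{CS}. Hence $\sRHom(\Z[Q^r],\Z)\cong\Z$.

The sheaf $\R^r$ is the increasing union of the $(nQ)^r$. So restriction to the origin is an isomorphism $\sRHom(\Z[\R^r],\Z)\to\Z$. Comparing the Breen--Deligne resolutions of $\R$ and of $0$ now gives $\sRHom(\R,\Z)=0$. The remaining formulas follow from $0\to\Z\to\R\to\torus\to0$.
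\end{proof}

We write $\RHomtop$ for the derived $\Hom$ of \cite[Thm.~4.8]{HS}, whose values are complexes of abelian Hausdorff groups, and $\FLCA\subseteq\LCA$ for the groups of finite ranks defined in \cite[Section 2]{HS}.

\begin{thm} \label{LCA}
i) The functor $\D^b(\LCA)\to\D(\Sh)$ is fully faithful.

ii) $\HH^n\big(\ul{\RHomtop(A,B)}\big)\cong\sExt^n(\ul A,\ul B)$ naturally in $A,B\in\D^b(\LCA)$. On $\D^b(\FLCA)$, this is induced by an isomorphism in $\D(\Sh)$.

iii) If $A$ and $B$ are LCA groups, then $\sExt^n(A,B)=0$ for $n\geq2$, and $\sRHom(A,\torus)$ is the Pontryagin dual of $A$.
\end{thm}
\begin{proof}
1) Every LCA group is the product of some $\R^n$ and an extension of a discrete group by a compact one. Using free resolutions and their duals, we see that the groups $\bigoplus_J\Z$, $\R$ and $\prod_J\torus$ generate the triangulated category $\D^b(\LCA)$. Theorem \ref{chase}.ii and proposition \ref{lie} give the following values of $\sRHom(A,B)$:
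\[ \renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & B=\bigoplus_J\Z & B=\R & B=\prod_J\torus\\ \hline
A=\bigoplus_I\Z & \prod_I\bigoplus_J\Z & \prod_I\R & \prod_{I\times J}\torus\\
A=\R & 0 & \R & \prod_J\R\\
A=\prod_I\torus & \bigoplus_{I\times J}\Z[-1] & 0 & \prod_J\bigoplus_I\Z
\end{array} \]
By \cite[Example 4.10 and Prop.~4.14]{HS}, the same table gives $\RHomtop(A,B)$.

2) The sheaves in the table are acyclic. So the only nonzero higher $\Ext$-groups in $\Sh$ between generators are $\Ext^1(\prod_I\torus,\bigoplus_J\Z)=\bigoplus_{I\times J}\Z$. They are generated by pullbacks and pushouts of the extension $\Z\to\R\to\torus$, so they come from $\LCA$. By theorem \ref{completion}.iii, our functor is bijective on $\Hom$ and therefore injective on $\Ext^1$.

The groups $\Ext^n$ with $n\geq2$ vanish in the category of all LCA groups \cite{FG}, \cite[Prop.~4.14.iv]{HS}. Equivalently, $\Ext^1(A,\_\,)$ is always right exact. This property passes to the groups of small weight, since they are stable under extensions. So all $\Ext$-groups between generators agree, which proves i.

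3) For LCA groups $A$ and $B$, give $\Hom(A,B)$ the compact-open topology. A section $a\in\ul A(S)$ defines an evaluation map $\LC(S,\Hom(A,B))\to\ul B(S)$. On the members of a partition of $S$, the section $a$ is a uniform limit of locally constant maps into a fixed compact subset of $A$. There the evaluation map is continuous, so it extends to the completion. We obtain a natural morphism $\ul{\Hom(A,B)}\to\sHom(\ul A,\ul B)$, and hence for bounded complexes a natural morphism
\[ \theta\colon\ul{\Hom^\bullet(A,B)}\longto\sRHom(\ul A,\ul B). \]

4) Consider the filtered category of pairs of strict quasi-isomorphisms $A'\to A$ and $B\to B'$ in the homotopy category, where $B'$ and the Pontryagin dual of $A'$ consist of divisible groups. Such resolutions \cite[Cor.~3.10]{HS} exist in small weight: each group in $\LCA$ is a closed subgroup of a product of $\R^n$, a torus and a divisible discrete group, all of small weight. This index category need not be small, but $\Sh$ has exact filtered colimits of any size.

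By \cite[Cor.~4.7]{HS}, $\RHomtop(A',B')$ is naturally the cone of a map from a complex of small discrete groups to $\Hom^\bullet(A',B')$. The proof of \cite[Prop.~4.12]{HS} shows that every cohomology class of this discrete complex dies in a later pair. So $\HH^n(\ul{\RHomtop(A,B)})$ is the colimit of the sheaves $\HH^n(\ul{\Hom^\bullet(A',B')})$, and $\theta$ maps it naturally to $\sExt^n(\ul A,\ul B)$.

Both sides are cohomological in $A$ and in $B$, so it suffices to check bijectivity on generators. In degree $0$ it follows from the table and theorem \ref{completion}.i. In degree $1$ both sides are constant sheaves, and the map is bijective by step 2. For complexes in $\FLCA$, the complex $\RHomtop(A,B)$ equals $\Hom^\bullet(A',B')$ for suitable resolutions \cite[Prop.~4.1 and Rem.~4.9]{HS}, so $\theta$ itself is the required isomorphism. This proves ii. Now iii follows from \cite[Prop.~4.14.iv and vii]{HS}.
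\end{proof}

\section{Kaplan complexes and duality} \label{duality}

The \emph{dual} of $X\in\D(\Sh)$ is $X^\vee:=\sRHom(X,\torus)$. We call $X$ \emph{reflexive} if the canonical morphism $X\to X^{\vee\vee}$ is an isomorphism.

\begin{defn}
i) The class $\Kap\subseteq\Sh$ of \emph{Kaplan sheaves} is the smallest one that contains $\Z$ and $\R$ and is stable under direct sums and products.

ii) For a test locale $C$, the full subcategory $\Kap_C\subseteq\Sh_C$ consists of the direct summands of the sheaves $P|_C$ with $P\in\Kap$.
\end{defn}

Every Kaplan sheaf other than $\Z$ and $\R$ is a sum or a product of Kaplan sheaves constructed at earlier ordinal stages, so we can argue by transfinite induction. Kaplan sheaves are Hausdorff by lemma \ref{hausdorff}.

The categories $\Kap_C$ are stable under sums, under products and under pullback along $C'\to C$. They are also stable under gluing along partitions: a sheaf which is a summand of $P_\alpha$ on the member $C_\alpha$ is a summand of $(\bigoplus_\alpha P_\alpha)|_C$. If each of a small set of sheaves lies in $\Kap_C$ for some $C\neq\emptyset$, then the product of these $C$ works for all of them. We will use this without further mention.

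\begin{prop} \label{kaplanhom}
Let $P$ and $Q$ be Kaplan sheaves.

i) $\sExt^q(P,Q)=0$ for all $q>0$, and $\sHom(P,Q)$ is acyclic.

ii) $\sHom(P,Q)|_C\in\Kap_C$ for some $C\neq\emptyset$.

iii) If $Q$ is $\Z$ or $\R$, then $\sHom(P,Q)\in\Kap$.
\end{prop}
\begin{proof}
1) We use induction on the pair of stages of $P$ and $Q$. If both are $\Z$ or $\R$, then $\sRHom(P,Q)$ is $\Z$, $\R$ or $0$ by proposition \ref{lie}.ii.

If $P$ is a sum or $Q$ is a product, then $\sRHom(P,Q)$ is the product of the corresponding earlier complexes. If $P$ is $\Z$ or $\R$ and $Q$ is a sum, then it is their sum by proposition \ref{lie}.i. If $P$ is a product and $Q$ is $\Z$ or $\R$, then it is their sum by theorem \ref{chase}.ii. In all these cases the claims follow by induction, using proposition \ref{colimits}.ii for the acyclicity. In particular, iii is proved.

2) There remains the case $P=\prod_{i\in I}P_i$ and $Q=\bigoplus_{j\in J}Q_j$. Theorem \ref{chase}.i and the induction hypothesis give $\sExt^q(P,Q)=0$ for $q>0$, and an exact sequence
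\[ 0\to\bigoplus_{i,j}\sHom(P_i,Q_j)\xrightarrow{\iota}\bigoplus_i\sHom(P_i,Q)\oplus\bigoplus_j\sHom(P,Q_j)\to\sHom(P,Q)\to0. \]
Its first two terms are acyclic, so the third one is. This proves i. The middle term lies in $\Kap_C$ for some $C\neq\emptyset$. For ii, it thus suffices to split $\iota$ over some nonempty test locale.

3) Let $\Lambda$ be the directed set of finite subsets of $I\sqcup J$. Over $C_\Lambda$, we have locally constant finite sets $g_0\subseteq g_1\subseteq\dots$ which exhaust $I\sqcup J$. So for each $k\in I\sqcup J$,
\[ m_k:=\min\{n:k\in g_n\} \]
is a locally constant map $C_\Lambda\to\N$. For fixed $i$, the set of $j$ with $m_j\leq m_i$ is finite and locally constant. Projecting $Q$ onto these summands defines a morphism $\sHom(P_i,Q)\to\bigoplus_j\sHom(P_i,Q_j)$ over $C_\Lambda$. For fixed $j$, the set of $i$ with $m_i<m_j$ is also finite and locally constant. Restricting to these factors of $P$ defines a morphism $\sHom(P,Q_j)\to\bigoplus_i\sHom(P_i,Q_j)$ over $C_\Lambda$. For each pair $(i,j)$, the clopens $\{m_j\leq m_i\}$ and $\{m_i<m_j\}$ partition $C_\Lambda$. So the sum of all these morphisms is a left inverse of $\iota$.
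\end{proof}

\begin{prop} \label{kaplanrefl}
Every Kaplan sheaf is reflexive.
\end{prop}
\begin{proof}
By proposition \ref{lie}.ii, $\Z$ and $\torus$ are dual to each other and $\R$ is dual to itself, under the usual pairings. So $\Z$ and $\R$ are reflexive.

Let $P_i$ be reflexive Kaplan sheaves. By proposition \ref{kaplanhom}, each $P_i^\vee$ is the complex $\sHom(P_i,\Z)\to\sHom(P_i,\R)$ of Kaplan sheaves in degrees $-1$ and $0$. Theorem \ref{chase}.ii and the five lemma therefore show that the canonical maps
\[ \textstyle\bigoplus_iP_i^\vee\longto(\prod_iP_i)^\vee\qquad\text{and}\qquad\bigoplus_iP_i^{\vee\vee}\longto(\prod_iP_i^\vee)^\vee \]
are isomorphisms. The dual of any sum is the product of the duals. So the canonical maps $(\prod P_i)^{\vee\vee}\to\prod P_i^{\vee\vee}$ and $\bigoplus P_i^{\vee\vee}\to(\bigoplus P_i)^{\vee\vee}$ are isomorphisms. Since the biduality map is natural, $\prod P_i$ and $\bigoplus P_i$ are reflexive.
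\end{proof}

\begin{defn}
An object $X\in\D(\Sh)$ is a \emph{Kaplan complex of amplitude $[a,b]$} if there is a nonempty test locale $C$ such that $X|_C$ is isomorphic in $\D(\Sh_C)$ to a complex of objects of $\Kap_C$ in degrees $a,\dots,b$. The Kaplan complexes of all finite amplitudes form the full subcategory $\DKap\subseteq\D^b(\Sh)$.
\end{defn}

This is the definition of a perfect complex, with Kaplan sheaves in the role of the free modules of finite rank.

\begin{thm} \label{main}
i) $\DKap$ is a triangulated subcategory of $\D(\Sh)$. It contains $\D^b(\LCA)$ as a full subcategory, and LCA groups have amplitude $[-1,1]$.

ii) Let $X_i$ be Kaplan complexes of amplitude $[a,b]$. Then so are $\bigoplus X_i$ and $\prod X_i$. If the $X_i$ form a direct system of complexes, then $\varinjlim X_i$ is a Kaplan complex of amplitude $[a-1,b]$. If they form an inverse system, then $\Rlim X_i$ is one of amplitude $[a,b+1]$.

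iii) If $X$ and $Y$ are Kaplan complexes of amplitude $[a,b]$ and $[c,d]$, then $\sRHom(X,Y)$ is one of amplitude $[c-b,d-a]$.

iv) Every Kaplan complex is reflexive. So $X\mapsto X^\vee$ is an anti-equivalence of $\DKap$, and it extends the Pontryagin duality of LCA groups.

v) For the products and inverse systems in ii, the canonical maps
\[ \textstyle\bigoplus X_i^\vee\longto(\prod X_i)^\vee\qquad\text{and}\qquad\varinjlim X_i^\vee\longto(\Rlim X_i)^\vee \]
are isomorphisms.
\end{thm}
\begin{proof}
i) For $P,Q\in\Kap_C$, proposition \ref{kaplanhom}.i gives $\sRHom(P,Q)=\sHom(P,Q)$ and
\[ \Ext^q_{\Sh_C}(P,Q)=\HH^q(C,\sHom(P,Q))=0\quad\text{for }q>0. \]
Hence $\K^b(\Kap_C)\to\D(\Sh_C)$ is fully faithful. A morphism of Kaplan complexes is thus given by a chain map over some $C\neq\emptyset$, and its cone is again a Kaplan complex. This description also shows that each amplitude is stable under extensions.

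Discrete groups and products of circles have amplitude $[-1,0]$. A compact group is the kernel of a strict epimorphism between two products of circles, so it has amplitude $[-1,1]$. The structure theorem for LCA groups and theorem \ref{LCA}.i now give the remaining claims.

ii) Sums and products are computed termwise, so the first claim is clear. An inverse system may be truncated so that it is uniformly bounded below. Choose a nonempty $C$ over $C_I$ on which all $X_i$ become complexes in $\Kap_C$ in degrees $a,\dots,b$. By gluing, each $X_{(n)}$ is isomorphic to such a complex, and so are their sum and their product. By the proof of i, the maps $1-t$ in proposition \ref{towers} are represented by chain maps. Their cones give the stated amplitudes.

iii) If $X|_C$ and $Y|_C$ are given by complexes $P^\bullet$ and $Q^\bullet$ in $\Kap_C$, then $\sRHom(X,Y)|_C$ is given by $\sHom^\bullet(P^\bullet,Q^\bullet)$. By proposition \ref{kaplanhom}.ii, its terms lie in $\Kap_{C\times C'}$ after pullback, for some $C'\neq\emptyset$.

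iv) Reflexivity can be checked over any $C\neq\emptyset$. There it passes to direct summands and to cones, so it follows from proposition \ref{kaplanrefl}. The duality preserves $\DKap$ by iii, and it extends the classical one by theorem \ref{LCA}.iii.

v) The $X_i^\vee$ have amplitude $[-b-1,-a]$, so $Y:=\varinjlim X_i^\vee$ is a Kaplan complex. Its dual is $\Rlim X_i^{\vee\vee}\cong\Rlim X_i$. Under this identification, the map in question is the biduality map of $Y$. The same argument applies to products.
\end{proof}

\begin{cor} \label{monoidal}
$\DKap$ is a closed symmetric monoidal category with unit $\Z$, internal $\Hom$ given by $\sRHom$, and tensor product
\[ X\hotimes Y:=\sRHom(X,Y^\vee)^\vee\cong(X\Lotimes Y)^{\vee\vee}. \]
On $\D^b(\FLCA)$, these two bifunctors agree with those of \cite{HS}.
\end{cor}
\begin{proof}
Let $\mathsf W\supseteq\DKap$ be the full subcategory of all $W\in\D(\Sh)$ with $W^\vee\in\DKap$. For $W\in\mathsf W$, the map $W\to W^{\vee\vee}$ induces an isomorphism on duals, because $W^\vee$ is reflexive. For $Z\in\DKap$, we have $\sRHom(W,Z)\cong\sRHom(Z^\vee,W^\vee)$ naturally in $W$. Hence
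\begin{equation} \label{reflection}
\sRHom(W^{\vee\vee},Z)\cong\sRHom(W,Z).
\end{equation}
So $W\mapsto W^{\vee\vee}$ is left adjoint to the inclusion $\DKap\subseteq\mathsf W$.

By \eqref{reflection} and theorem \ref{main}.iii, $(W\Lotimes W')^\vee=\sRHom(W,W'^\vee)$ lies in $\DKap$ for $W,W'\in\mathsf W$. So $\mathsf W$ is stable under $\Lotimes$. The left adjoint inverts exactly the morphisms $f$ for which $f^\vee$ is invertible, and this class is stable under $\_\Lotimes W'$. Therefore the symmetric monoidal structure descends from $\mathsf W$ to $\DKap$, cf.\ \cite[Prop.~2.2.1.9]{HA}. It is closed by \eqref{reflection} for $W=X\Lotimes Y$. The derived tensor product of \cite[Rem.~4.3]{HS} is defined by the same formula, so the last claim follows from theorem \ref{LCA}.ii.
\end{proof}

We turn to the question of Clausen and Scholze. By a \emph{Lie group} we mean a group in $\LCA$ of the form $\R^m\times(\torus)^n\times A$ with $A$ discrete.

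\begin{thm} \label{pro}
i) Let $(X_i)$ be an inverse system of Kaplan complexes of a fixed amplitude, and let $L$ be a bounded complex of Lie groups. Then
\[ \varinjlim\sRHom(X_i,L)\cong\sRHom(\Rlim X_i,L). \]

ii) Let $(A_i)$ and $(B_j)$ be inverse systems of uniformly bounded complexes of abelian groups with small cohomology. Then
\[ \Rlim_j\varinjlim_i\RHom_{\Ab}(A_i,B_j)\cong\RHom_{\Sh}(\Rlim_i\ul{A_i},\Rlim_j\ul{B_j}). \]
In other words, $\Rlim$ embeds the small, uniformly bounded objects of $\Pro(\D(\Ab))$ fully faithfully into $\DKap$.
\end{thm}
\begin{proof}
i) It suffices to treat $L=\R$ and $L=\bigoplus_J\Z$. Then $L=M^\vee$ with $M=\R$ or $M=\prod_J\torus$, and $\sRHom(X,L)\cong\sRHom(M,X^\vee)$ naturally in $X$. By proposition \ref{lie}.i, $\sRHom(M,\_\,)$ commutes with direct limits of uniformly bounded complexes. So the claim follows from theorem \ref{main}.v.

ii) Both sides commute with the limit over $j$, so we may assume that $(B_j)$ is a single complex $B$. Free resolutions show that the $\ul{A_i}$ are Kaplan complexes of a fixed amplitude. We apply $\mathrm R\Gamma(\pt,\_\,)$ to i; it commutes with the direct limit by proposition \ref{colimits}.iii. Finally, constant sheaves are acyclic, so adjunction gives
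\[ \RHom_{\Sh}(\ul{A_i},\ul B)\cong\RHom_{\Ab}(A_i,\mathrm R\Gamma(\pt,\ul B))\cong\RHom_{\Ab}(A_i,B). \qedhere \]
\end{proof}

A group $G\in\TAb$ is \emph{pro-Lie} if it is complete and has a filter basis of closed subgroups $N_i$ converging to $0$ such that the quotients $G_i=G/N_i$ are Lie groups. This includes all LCA groups, and all complete groups whose open subgroups form a neighbourhood base of $0$. Pro-Lie groups embed fully faithfully into $\Sh$ by theorem \ref{completion}.iii. Part ii below extends to them the sheaf version of the vanishing theorem of Fulp and Griffith \cite{FG}.

\begin{cor} \label{prolie}
Let $G$ and $H$ be pro-Lie groups.

i) $\ul G$ is a Kaplan complex, and hence reflexive. Its dual is the sheaf $\varinjlim G_i^\vee$ in degree $0$.

ii) $\sExt^n(\ul G,\ul H)=0$ for all $n\geq2$.
\end{cor}
\begin{proof}
The filter basis can be taken small. The seminorms pulled back from the $G_i$ define the topology of $G$, so $\ul G=\varprojlim\ul{G_i}$. The transition maps are epimorphisms by theorem \ref{completion}.ii, so $\ul G=\Rlim\ul{G_i}$ by theorem \ref{ML}. Now i follows from theorem \ref{main}.

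Theorems \ref{pro}.i and \ref{LCA}.iii give $\sExt^q(G,L)=0$ for all Lie groups $L$ and all $q\geq2$. Let $H_j$ be the Lie quotients of $H$. The kernels of their transition maps are Lie groups, so the system $\sExt^1(G,H_j)$ has epimorphic transition maps. By theorem \ref{ML}, the sheaves $\varprojlim^p_j\sExt^q(G,H_j)$ thus vanish for $p+q\geq2$. Since $\sRHom(G,H)=\Rlim_j\sRHom(G,H_j)$, this proves ii.
\end{proof}

\begin{examples}
i) Any two LCA groups now have a tensor product. For instance, the table in section \ref{ext} gives $\prod_I\torus\hotimes\prod_J\torus\cong\prod_{I\times J}\torus[1]$.

ii) Every complete locally convex space over $\Q_p$ of small weight is pro-Lie. If $V$ is a Banach space with unit ball $V_0$, then its derived dual is the Smith space $\varinjlim_n(V/p^nV_0)^\vee$ in degree $0$, and the derived dual of that is $V$. No separability and no set-theoretic hypothesis is needed; compare \cite[Thm.~B]{BLH}. We make no claim about real Banach spaces of infinite dimension.

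iii) For $X\in\DKap$, put $X((t)):=\bigoplus_{n<0}X\oplus\prod_{n\geq0}X$. This is a Kaplan complex, and its dual is isomorphic to $X^\vee((t))$. So if $F$ is a finite or local field, then the sheaf $F((t_1))\dots((t_d))$ is isomorphic to its own derived dual for every $d$.
\end{examples}

\begin{rem}
i) For $\kappa>\omega_1$, the sheaf $M=\bigoplus_\omega\prod_{\omega_1}\torus$ is reflexive by theorem \ref{main}. The condensed abelian group given by the same formula is not. Its dual is $M^\vee=\prod_\omega\bigoplus_{\omega_1}\Z$, and reflexivity would give
\[ \textstyle\sRHom(M^\vee,\Z)\cong\sRHom(\torus,M)\cong\bigoplus_\omega\prod_{\omega_1}\Z \]
by the condensed version of proposition \ref{lie}. But the condensed $\RHom(M^\vee,\Z)$ is not concentrated in degree $0$, according to \cite[Thm.~A]{BLH}.

ii) The classical higher derived limits reappear in $\Sh$ as the cohomology of the point, which is not a projective object. If $(A_i)$ is an inverse system of discrete groups with surjective transition maps, then theorem \ref{ML} and proposition \ref{metric} give $\HH^q(\pt,\varprojlim\ul{A_i})\cong\varprojlim^qA_i$.
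\end{rem}

\begin{rem}
The common bound on the amplitudes in theorem \ref{main}.ii is necessary, even for sheaves in degree $0$. Put $\Phi(X):=\prod_{\N}X/\bigoplus_{\N}X$. If $X$ and a shift of $X^\vee$ are sheaves in $\DKap$, then theorem \ref{main}.v gives $\Phi(X)^\vee\cong\Phi(X^\vee)[-1]$. So the sheaves $X_n:=\Phi^n(\Z/2)$ are Kaplan complexes with $X_n^\vee\cong X_n[-n]$. These duals lie in distinct degrees, so their sum and their product coincide. Hence the biduality map of $\bigoplus_nX_n$ is the inclusion into $\prod_nX_n$. It is not surjective on global sections, because each $X_n$ contains $\Z/2$ diagonally. In particular, no class of sheaves that contains $\Z/2$ and is stable under countable sums, countable products and cokernels can consist of reflexive objects.
\end{rem}

\end{document}
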